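\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ma}{\mathcal{M}(\mathcal{A})}
\newcommand{\TA}{\mathcal{T}(\mathcal{A})}
\newcommand{\Ext}{\partial_e(\TA)}
\newcommand{\Ped}{\mathrm{Ped}(\A)}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\LAffs}{\mathrm{LAff}_\sigma(\TA)_{++}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\Imin}{I_{\mathrm{min}}}
\newcommand{\Ifin}{I_{\mathrm{fin}}}
\newcommand{\Ib}{I_{\mathrm{b}}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\eps}{\epsilon}

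\begin{document}
\title[Purely infinite corona algebras: a short proof]{A short proof of the characterization of purely infinite corona algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Kaftal, Ng, and Zhang. For a simple, $\sigma$-unital, non-unital C*-algebra $\A$ that is projection-surjective and injective and has strict comparison by traces, each of the following conditions implies all the others:
\begin{enumerate}
\item[(i)] the scale of $\A$ is quasicontinuous;
\item[(ii)] strict comparison by traces holds in $\Ma$;
\item[(iii)] $\Ma/\A$ is purely infinite;
\item[(iii$'$)] $\Ma/\Imin$ is purely infinite;
\item[(iv)] the ideal lattice of $\Ma$ is finite;
\item[(v)] $\Imin=\Ifin$;
\item[(vi)] the lattice of order ideals of $V(\Ma)$ is finite.
\end{enumerate}
One comparison theorem gives the consequences of (i), and one family of projections gives the converses. Two hypotheses of the original theorem turn out to be unnecessary: metrizability of the tracial simplex and, for (vi), projection-surjectivity and injectivity of all matrix algebras over $\A$.
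\end{abstract}

\maketitle

\section{Introduction}

The Calkin algebra is simple and purely infinite, and much of classical extension theory rests on these two properties. This leads one to ask which other corona algebras share them. For a simple, $\sigma$-unital, non-unital, non-elementary C*-algebra $\A$, Lin \cite{LinCont, LinSimple} proved that $\Ma/\A$ has both exactly when $\A$ has continuous scale.

Pure infiniteness alone corresponds to a weaker condition, quasicontinuity of the scale. Kucerovsky and Perera \cite{KP} discovered this for a class of algebras of real rank zero, and Kucerovsky, Ng, and Perera \cite{KNP} treated a class of stable algebras that may have few projections. The general result is due to Kaftal, Ng, and Zhang \cite[Theorem 7.11]{KNZ}. It relates quasicontinuity also to comparison in $\Ma$ and to the ideal lattice of $\Ma$. Recent work in extension theory, such as \cite[Theorem 4.5]{NW}, uses this theorem and refers to \cite{KNZ} for the proof.

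That proof is spread over three papers. It needs the bi-diagonal decomposition and the comparison theorem of \cite[Theorems 4.2 and 6.6]{KNZComp}, a second argument of the same type to find the ideals \cite[Theorem 4.3]{KNZ}, and two theorems on the minimal ideal \cite[Theorems 4.8 and 5.6]{KNZMin}. The converse implications distinguish four ways in which quasicontinuity can fail \cite[Proposition 7.5]{KNZ}. They then treat bounded and unbounded evaluation functions by separate constructions \cite[Lemmas 3.7, 3.8, and 7.8]{KNZ}.

Our goal is to prove the whole theorem without any of these results. Besides standard facts on traces, Cuntz subequivalence, and compact convex sets, we quote only Edwards' separation theorem and the Kirchberg--R{\o}rdam description of pure infiniteness. Two observations shorten the argument.

The first concerns the comparison $X\preceq Y$ in $\Ma$. Inside $Y$ we reserve orthogonal elements $y_n\in\A$, each of which already has infinite rank at all the relevant infinite traces. Only then do we cut $X$ into pieces $x_n\in\A$. In this order, the pieces can be made so small that $(x_n-2^{-n}\eta)_+\preceq y_n$ for $n\ge1$. The errors are summable, so the $x_n$ need no orthogonality at all. The resulting Theorem \ref{T:comparison} yields both strict comparison and the ideal lattice.

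The second is that quasicontinuity can fail in only one way: the tails $1-e_n$ of an approximate identity stay large at infinitely many extremal traces (Lemma \ref{L:failure}). A gliding hump construction then gives projections $P_E$, $E\subset\N$, with bounded evaluation functions. They violate (iii$'$), (iv), (v), and (vi) simultaneously (Proposition \ref{P:projections}).

Section 2 fixes the notation. Section 3 contains what we need about the scale and affine functions. In Section 4 we compare elements of $\Ma$, and in Section 5 we construct the projections $P_E$. The main result is Theorem \ref{T:main} in Section 6, and Remark \ref{R:credit} lists the ideas taken from earlier work.

\section{Notations and preliminaries}

Throughout, $\A$ is a simple, $\sigma$-unital, non-unital C*-algebra with nonempty tracial simplex. We fix a strictly positive element $h\in \A$ and an increasing approximate identity of nonzero positive contractions $e_n\in C^*(h)$ with $e_{n+1}e_n=e_n$, and we put $e_0=0$. Each $e_n$ lies in the Pedersen ideal $\Ped$. For $X\in\Ma_+$, the $m$-th \emph{tail} of $X$ is
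\[
X_{(m)}:=X^{1/2}(1-e_m)X^{1/2}.
\]
For $t>0$, let $\varphi_t$ be the continuous function that is $0$ on $[0,t/2]$, linear on $[t/2,t]$, and $1$ on $[t,\infty)$.

\subsection{Traces and strict comparison}
We write $a\preceq b$ if $r_n^*br_n\to a$ for some sequence $r_n$. Recall that $a\le b$ implies $a\preceq b$, that $\|a-b\|<\eps$ implies $(a-\eps)_+\preceq b$, and that $\{a\mid a\preceq b\}$ is norm closed. On projections, $\preceq$ is Murray--von Neumann subequivalence. See \cite[Section 2]{KR}.

The tracial simplex $\TA$ consists of the densely finite, lower semicontinuous traces on $\A$ that take the value $1$ at a fixed nonzero element of $\Ped_+$. It is a Choquet simplex for pointwise convergence on $\Ped$ \cite[Proposition 3.4]{TT}. Its set of extreme points is $\Ext$. Each $\tau\in\TA$ extends to a trace on $\Ma$ by
\begin{equation}\label{e:extension}
\tau(X)=\sup_n\tau(X^{1/2}e_nX^{1/2})=\sup_n\tau(e_n^{1/2}Xe_n^{1/2}),
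\end{equation}
and to matrices by $\tau\otimes\mathrm{Tr}$. Put $\hat X(\tau):=\tau(X)$ and $d_\tau(X):=\lim_n\tau(X^{1/n})$. The \emph{scale} of $\A$ is $\Sc:=\hat 1=\sup_n\hat e_n$. We use the following standard facts.
\begin{enumerate}
\item[(T1)] For positive $X\ne0$, the functions $\tau\mapsto\tau(X)$ and $\tau\mapsto d_\tau(X)$ are affine, lower semicontinuous, and strictly positive. Hence they are bounded away from $0$. If $X\in\Ped$, then $\hat X$ is finite and continuous.
\item[(T2)] $d_\tau$ is monotone for $\preceq$ and additive on orthogonal sums, and
\[\eps\, d_\tau((X-\eps)_+)\le\tau(X)\le\|X\|\,d_\tau(X).\]
\item[(T3)] Let $X_k\to X$ strictly, with $X_k$ positive and bounded. Let $f$ be a continuous real function on a compact set $L\subset\TA$. If $f(\tau)<d_\tau(X)$ on $L$, then $f(\tau)<d_\tau(X_k)$ on $L$ for all large $k$.
\end{enumerate}
For (T3), give bounded subsets of $\Ma_+$ the strict topology. The continuous functional calculus is then continuous, and so is each map $(\tau,X)\mapsto\tau(e_n^{1/2}Xe_n^{1/2})$. By \eqref{e:extension}, $(\tau,X)\mapsto d_\tau(X)$ is jointly lower semicontinuous, and (T3) follows by compactness.

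Ideals are always closed and two-sided, and $I(Y)$ is the ideal of $\Ma$ generated by $Y$. Since $\A$ is simple and essential, $\A\subset I(Y)$ whenever $Y\neq0$.

\begin{definition}[{\cite[Section 2.1]{KNZ}}]
For positive $X,Y$ consider the condition
\begin{equation}\label{e:strict}
d_\tau(X)<d_\tau(Y)\quad\text{whenever }\tau\in\TA\text{ and } d_\tau(Y)<\infty.
\end{equation}
$\A$ has \emph{strict comparison} (of positive elements by traces) if \eqref{e:strict} implies $X\preceq Y$ for $X,Y\in\A_+$. $\Ma$ has \emph{strict comparison} if \eqref{e:strict} implies $X\preceq Y$ for $X,Y\in\Ma_+$ with $X\in I(Y)$.
\end{definition}

\subsection{Ideals and order ideals}
For $\tau\in\TA$, the closed span of the elements $X\in\Ma_+$ with $\tau(X)<\infty$ is an ideal $I_\tau\supset\A$. For positive $X$,
\begin{equation}\label{e:Itau}
X\in I_\tau\iff\tau((X-\eps)_+)<\infty\ \ \forall\eps>0\iff d_\tau((X-\eps)_+)<\infty\ \ \forall\eps>0.
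\end{equation}
We set
\[
\Imin:=\bigcap_{\A\subsetneq\J\lhd\Ma}\J,\qquad \Ib:=\bigcap_{\tau\in\TA}I_\tau,\qquad \Ifin:=\bigcap_{\tau\in\Ext}I_\tau .
\]

A C*-algebra is \emph{purely infinite} if it has no characters and $a\preceq b$ for all positive $a,b$ with $a$ in the ideal generated by $b$. By \cite[Theorem 4.16]{KR}, this holds if and only if $a\oplus a\preceq a\oplus0$ for every positive $a$. In particular, the property passes to quotients. The zero algebra counts as purely infinite.

For a unital C*-algebra $\B$, let $V(\B)$ be the monoid of equivalence classes of projections in matrices over $\B$. An \emph{order ideal} is a hereditary submonoid $H\subset V(\B)$. We write $\J_H$ for the ideal of $\B$ generated by the entries of the projections with class in $H$. The next lemma is folklore.

\begin{lemma}\label{L:order}
Let $P,Q\in M_n(\B)$ be projections with $Q\preceq P$ modulo $\J_H$. Then $[Q]\le[P]+[R]$ for some $[R]\in H$. Consequently, the map $H\mapsto\J_H$ is one-to-one.
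\end{lemma}
\begin{proof}
Choose $U$ with $Q-U^*PU\in M_n(\J_H)$. The products $U_1RU_2$, with $[R]\in H$ and $U_1,U_2$ rectangular matrices over $\B$, form a dense subspace of $M_n(\J_H)$. Hence $\|Q-C_1(P\oplus R)C_2\|<1$ for some $[R]\in H$ and some rectangular $C_1,C_2$. Put $w:=(P\oplus R)C_2Q$. Then $QC_1w$ is invertible in $QM_n(\B)Q$, and hence so is $w^*w$. The partial isometry $w(w^*w)^{-1/2}$ shows that $Q\preceq P\oplus R$. Taking $P=0$, we see that $H$ consists of the classes of all projections with entries in $\J_H$.
\end{proof}

\section{Quasicontinuous scale and affine functions}

Let $F_\infty:=\{\tau\in\Ext\mid\Sc(\tau)=\infty\}$. Let $F_\infty'$ be the face complementary to $\co(F_\infty)$, that is, the union of the faces disjoint from $\co(F_\infty)$. Either set may be empty.

\begin{definition}[{\cite{KP}, \cite[Definition 4.1]{KNZ}}]
The scale is \emph{quasicontinuous} if $F_\infty$ is finite, $F_\infty'$ is closed, and $\Sc$ is finite and continuous on $F_\infty'$.
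\end{definition}

\begin{lemma}\label{L:tails}
Assume that the scale is quasicontinuous. Then $\TA=\co(F_\infty'\cup F_\infty)$. If $F_\infty'\subset L\subset F_\infty'\cup F_\infty$ and $X\in\Ma_+$ has $\hat X$ finite on $L$, then $\tau(X_{(m)})\to0$ uniformly on the compact set $L$, and $\hat X|_L$ is continuous.
\end{lemma}
\begin{proof}
The set $\co(F_\infty'\cup F_\infty)$ is compact and contains $\Ext$, so it is $\TA$ by the Krein--Milman theorem. On $F_\infty'$ we have $\tau(X_{(m)})\le\|X\|\tau(1-e_m)$, which tends to $0$ uniformly by Dini's theorem. At the finitely many other points of $L$, use \eqref{e:extension}. Thus $\hat X|_L$ is the uniform limit of the continuous functions $\tau\mapsto\tau(X^{1/2}e_mX^{1/2})$.
\end{proof}

\begin{lemma}\label{L:failure}
If the scale is not quasicontinuous, then there is $c>0$ such that
\[\Omega_n:=\{\tau\in\Ext\mid\tau(1-e_n)>c\}\]
is infinite for every $n$.
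\end{lemma}
\begin{proof}
Suppose that for each $c>0$ some $\Omega_n$ is finite. Then $F_\infty\subset\Omega_n$ is finite, and $\tau(1-e_n)\to0$ uniformly on $\Ext\setminus F_\infty$. The functions $\tau\mapsto\tau(1-e_n)$ are affine and lower semicontinuous, so the convergence is also uniform on the closed convex hull $C$ of $\Ext\setminus F_\infty$. Hence $\Sc$ is finite and continuous on $C$.

By the Krein--Milman theorem, $\TA=\co(C\cup F_\infty)$. So a trace $\tau\notin C$ is a convex combination in which some point of $F_\infty$ has positive weight. Then $\Sc(\tau)=\infty$, and every face containing $\tau$ meets $F_\infty$. It follows that $C=\{\tau\mid\Sc(\tau)<\infty\}$ is the largest face disjoint from $\co(F_\infty)$. Thus $F_\infty'=C$ and the scale is quasicontinuous.
\end{proof}

Let $\Aff(K)_+$ denote the continuous nonnegative affine functions on $K$. We need the following case of Edwards' separation theorem.

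\begin{theorem}[{\cite[Theorem 11.14]{Goodearl}}]\label{T:Edwards}
Let $K$ be a Choquet simplex, $\psi:K\to[0,\infty)$ a continuous concave function, and $\Omega$ a finite set of extreme points of $K$. Every function $f$ on $\Omega$ with $0\le f\le\psi|_\Omega$ extends to a function in $\Aff(K)_+$ that is dominated by $\psi$.
\end{theorem}

\begin{proposition}\label{P:humps}
If the scale is not quasicontinuous, then there are $c>0$, traces $\sigma_k\in\Ext$, functions $g_k\in\Aff(\TA)_+$, and integers $1=n_1<n_2<\cdots$ such that
\begin{enumerate}
\item[(i)] $g_k\le\hat e_{n_{k+1}}-\hat e_{n_k}$ for all $k$, and $\sum_kg_k\le2c$;
\item[(ii)] $g_k(\sigma_k)=c$, and $g_j(\sigma_k)\le2^{-j}c$ for $j\ne k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $c$ and the decreasing sets $\Omega_n$ from Lemma \ref{L:failure}. Let $\sigma\in\TA$ be a cluster point of a sequence of distinct traces $\tau_n\in\Omega_n$. Every neighborhood of $\sigma$ contains infinitely many points of every $\Omega_n$. We proceed by induction, with the additional requirement $g_k(\sigma)<2^{-k}c$.

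Suppose that $n_k$ and $g_j,\sigma_j$ for $j<k$ have been chosen, with $\sum_{j<k}g_j\le 2c$. Put $p:=2^{k+2}$. Choose distinct $\rho_1,\dots,\rho_p\in\Omega_{n_k}\setminus\{\sigma_1,\dots,\sigma_{k-1}\}$ so close to $\sigma$ that $g_j(\rho_i)<2^{-j}c$ for all $j<k$ and all $i$. Then choose $n_{k+1}>n_k$ with $\rho_i(e_{n_{k+1}}-e_{n_k})>c$ for all $i$. The function
\[
\psi:=\min\Big(\hat e_{n_{k+1}}-\hat e_{n_k},\ 2c-\sum_{j<k}g_j\Big)
\]
is continuous, concave, and nonnegative, and it exceeds $c$ at each $\rho_i$.

Apply Theorem \ref{T:Edwards} $p$ times, the $i$-th time to $\psi-f_1-\dots-f_{i-1}$. This gives $f_1,\dots,f_p\in\Aff(\TA)_+$ with $\sum_if_i\le\psi$, where $f_i(\rho_i)=c$ and $f_i$ vanishes at the other $\rho$'s and at $\sigma_1,\dots,\sigma_{k-1}$. Since $\psi(\sigma)\le2c$, some $i$ has $f_i(\sigma)\le2c/p<2^{-k}c$. Set $g_k:=f_i$ and $\sigma_k:=\rho_i$.

Condition (i) holds because $g_k\le\psi$. The inequality in (ii) holds for $j<k$ by the choice of the $\rho_i$, and for $j>k$ because $g_j(\sigma_k)=0$.
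\end{proof}

\section{Quasicontinuous scale and comparison in $\Ma$}

We begin by reserving room inside a multiplier. This step requires no regularity of $\A$.

\begin{lemma}\label{L:room}
Let $Y\in\Ma_+\setminus\A$, and let $F$ be a finite set of traces with $Y\notin I_\tau$ for $\tau\in F$. For every sufficiently large $k$ there are $W\in\Ma_+$ with $W\preceq Y$ and mutually orthogonal nonzero elements $y_0,y_1,\ldots\in\A_+$ such that
\begin{enumerate}
\item[(i)] $Wy_n=y_n$ for all $n$, and for each $m$, $e_my_n=0$ for all large $n$;
\item[(ii)] $d_\tau(y_n)=\infty$ for all $n$ and all $\tau\in F$;
\item[(iii)] $(e_kYe_k-\frac1k)_+\preceq y_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\J$ be any of the ideals $\A$ and $I_\tau$, $\tau\in F$. Take $k$ so large that $\delta:=1/k$ is less than each quotient norm $\|Y+\J\|$. Since $\A\subset\J$, the element $((1-e_m)Y(1-e_m)-\delta)_+$ lies outside $\J$ for every $m$. So it is nonzero and has infinite rank at each $\tau\in F$. It is also the strict limit of $((e_l-e_m)Y(e_l-e_m)-\delta)_+$ as $l\to\infty$.

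Put $u_0:=e_k$. We choose $k<m_1<l_1<m_2<l_2<\cdots$ recursively and put
\[
u_j:=e_{l_j}-e_{m_j}=e_{l_j}(1-e_{m_j})\quad(j\ge1),\qquad b_j:=(u_jYu_j-\delta)_+\quad(j\ge0).
\]
At step $j\geq1$, first take $m_j$ so large that
\[\|(1-e_{m_j})Y(u_0+\dots+u_{j-1})\|<2^{-j-2}\delta.\]
Then use (T3) to take $l_j$ so large that $b_j\ne0$ and $d_\tau(b_j)>1$ for $\tau\in F$.

The $u_j$ are mutually orthogonal contractions, and $e_mu_j=0$ when $m<m_j$. Hence $U:=\sum_ju_j$ and $B:=\sum_ju_jYu_j$ converge strictly, and
\[
\|UYU-B\|\le2\sum_{j\ge1}\|u_jY(u_0+\dots+u_{j-1})\|<\delta/2.
\]
Therefore $W:=\varphi_\delta(B)$ satisfies $W\preceq(B-\delta/2)_+\preceq UYU\preceq Y$, and $Wb_j=b_j$ for all $j$. Partition $\{0,1,2,\dots\}$ into infinite sets $N_0,N_1,\dots$ with $0\in N_0$. The norm convergent sums $y_n:=\sum_{j\in N_n}2^{-j}b_j$ have the required properties.
\end{proof}

In the rest of this section, \emph{$\A$ has strict comparison and quasicontinuous scale.} For $Y\in\Ma_+$ put
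\[
L(Y):=F_\infty'\cup\{\tau\in F_\infty\mid Y\in I_\tau\}.
\]
Since $\Sc$ is finite on $F_\infty'$, we have $Y\in I_\tau$ for all $\tau\in L(Y)$.

\begin{theorem}\label{T:comparison}
Let $X,Y\in\Ma_+$ with $Y\notin\A$. If $d_\tau((X-\eps)_+)<d_\tau(Y)$ for all $\eps>0$ and all $\tau\in L(Y)$, then $X\preceq Y$.
\end{theorem}
\begin{proof}
Fix $\eps>0$ and put $L:=L(Y)$, $X':=(X-\eps)_+$, and $D:=\varphi_\eps(X)$. It suffices to show that $X'\preceq Y$. For $\tau\in L$,
\[
d_\tau(X')\le\tau(D)\le d_\tau((X-\eps/2)_+)<d_\tau(Y).
\]
In particular, $\tau(D)$ and $\tau(X')$ are finite on $L$, so Lemma \ref{L:tails} applies to $D$ and to $X'$. Thus $\hat D|_L$ is continuous, and by (T3), for all large $k$ we have $\tau(D)<d_\tau((e_kYe_k-\frac1k)_+)$ on $L$. Take $W$ and $y_n$ from Lemma \ref{L:room}, for such a $k$ and for $F:=F_\infty\setminus L$. Then
\begin{equation}\label{e:head}
d_\tau(X')<d_\tau(y_0)\qquad(\tau\in L).
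\end{equation}

Now we cut $X'$. Let $\eta>0$ and $\eta_n:=2^{-n}\eta$. By (T1) and Lemma \ref{L:tails}, there are integers $0=m_0<m_1<\cdots$ such that
\begin{equation}\label{e:tail}
\tau(X'_{(m_n)})<\eta_n\,d_\tau(y_n)\qquad(\tau\in L,\ n\ge1).
\end{equation}
The elements $x_n:=X'_{(m_n)}-X'_{(m_{n+1})}\in\A_+$, $n\geq0$, sum strictly to $X'$. By \eqref{e:head}, \eqref{e:tail}, and (T2),
\begin{equation}\label{e:pieces}
d_\tau((x_n-\eta_n)_+)<d_\tau(y_n)\qquad(\tau\in L,\ n\ge0).
\end{equation}
We have $\TA=\co(L\cup F)$, and $d_\tau(y_n)=\infty$ on $F$. Hence every trace with $d_\tau(y_n)<\infty$ is in $\co(L)$ and satisfies \eqref{e:pieces} too. Strict comparison in $\A$ gives $(x_n-\eta_n)_+\preceq y_n$. So there are $r_n\in\A$ such that $z_n:=y_n^{1/2}r_n$ satisfies $\|z_n^*z_n-x_n\|<2\eta_n$.

It follows that $\sum_nz_n^*z_n$ converges strictly, with bounded partial sums, to an element within $4\eta$ of $X'$. Since the $y_n$ are orthogonal, $z_n^*z_{n'}=0$ for $n\ne n'$. Therefore the partial sums of $\sum_nz_n$ are bounded, and $\sum_nz_na$ converges for each $a\in\A$. The series $\sum_naz_n$ converges as well, because $e_mz_n=0$ for all large $n$ and $\bigcup_m\A e_m$ is dense in $\A$. Thus $Z:=\sum_nz_n\in\Ma$. As $WZ=Z$,
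\[
\|Z^*WZ-X'\|=\Big\|\sum_nz_n^*z_n-X'\Big\|\le4\eta.
\]
The element $W$ does not depend on $\eta$, so $X'\preceq W\preceq Y$.
\end{proof}

\begin{corollary}\label{C:strict}
$\Ma$ has strict comparison.
\end{corollary}
\begin{proof}
Let $X\in I(Y)$ satisfy \eqref{e:strict}. If $Y\in\A$, then $X\in\A$ and strict comparison in $\A$ applies. Otherwise, let $\tau\in L(Y)$ and $\eps>0$. Then $X\in I(Y)\subset I_\tau$, so $d_\tau((X-\eps)_+)$ is finite. Hence it is less than $d_\tau(Y)$, whether or not the latter is finite. Apply Theorem \ref{T:comparison}.
\end{proof}

\begin{corollary}\label{C:ideals}
For $Y\in\Ma_+\setminus\A$,
\[I(Y)=\bigcap\{I_\tau\mid\tau\in F_\infty,\ Y\in I_\tau\},\]
where an empty intersection means $\Ma$. Consequently, $\Ma$ has finitely many ideals and $\Ifin\subset\Imin$.
\end{corollary}
\begin{proof}
Only the inclusion $\supset$ needs proof. Let $X$ be a positive element of the intersection. Replacing $X$ by $(X-\eps)_+$, we may assume by \eqref{e:Itau} that $\hat X$ is finite on $L(Y)$. Given $\eta>0$, Lemma \ref{L:tails} and (T1) provide $m$ with $\tau(X_{(m)})<\eta\,d_\tau(Y)$ on $L(Y)$. By (T2) and Theorem \ref{T:comparison}, $(X_{(m)}-\eta)_+\preceq Y$. Since $X-X_{(m)}\in\A\subset I(Y)$, the distance from $X$ to $I(Y)$ is at most $\eta$. Thus $X\in I(Y)$.

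As $F_\infty$ is finite, only finitely many ideals are generated by a single positive element. Every ideal is the sum of those that it contains, so there are finitely many ideals. Finally, $\Ifin\subset I(Y)$ for every positive $Y\notin\A$, whence $\Ifin\subset\Imin$.
\end{proof}

\section{Projection-surjectivity and ideals in $\Ma$}

Let $\LAffs$ be the set of functions $\TA\to(0,\infty]$ that are pointwise limits of increasing sequences of continuous affine functions.

\begin{definition}[{\cite[Definition 5.1]{KNZ}}]
$\A$ is \emph{$1$-projection-surjective} if, whenever $f+g=\Sc$ with $f\in\LAffs$ and $g\in\LAffs\cup\{0\}$, there is a projection $P\in\Ma\setminus\A$ with $\hat P=f$. It is \emph{$2$-projection-injective} if any two projections in $M_2(\Ma)\setminus M_2(\A)$ with the same evaluation function are equivalent. It is \emph{projection-surjective and injective} if it has both properties.
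\end{definition}

\begin{proposition}\label{P:projections}
Assume that $\A$ is $1$-projection-surjective and that its scale is not quasicontinuous. Then there are projections $P_E\in\Ib\setminus\A$, $E\subset\N$, such that whenever $E\setminus E'$ is infinite,
\[
P_E\oplus P_E\not\preceq P_E\oplus0\quad\text{modulo }I(P_{E'}).
\]
In particular, $P_E\notin I(P_{E'})$ in that case.
\end{proposition}
\begin{proof}
In the notation of Proposition \ref{P:humps}, put
\[
f_E:=\tfrac12\hat e_1+\sum_{k\in E}g_k,\qquad
f_E':=\tfrac12\hat e_1+\sum_{k=1}^\infty\big(\hat e_{n_{k+1}}-\hat e_{n_k}-\chi_E(k)g_k\big).
\]
All the summands are continuous, affine, and nonnegative. So $f_E,f_E'\in\LAffs$, and $f_E+f_E'=\Sc$. Choose a projection $P_E\notin\A$ with $\widehat{P_E}=f_E$. Since $f_E$ is bounded, $P_E\in\Ib$.

Suppose that $E\setminus E'$ is infinite and that the subequivalence does hold. Lemma \ref{L:order}, applied to the order ideal generated by $[P_{E'}]$, gives an integer $m$ and a projection $R$ with $2[P_E]+[R]=[P_E]+m[P_{E'}]$. Hence $mf_{E'}-f_E=\hat R$ is lower semicontinuous.

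Take a subnet of $(\sigma_k)_{k\in E\setminus E'}$ that converges to some $\rho\in\TA$. Along it, $g_j(\sigma_k)\to g_j(\rho)$ for each $j$. By Proposition \ref{P:humps}(ii), the terms $g_j(\sigma_k)$ with $j\ne k$ are dominated by the summable sequence $2^{-j}c$. The remaining term $g_k(\sigma_k)=c$ occurs in $f_E$ and not in $f_{E'}$. Therefore
\[
f_{E'}(\sigma_k)\to f_{E'}(\rho)\qquad\text{and}\qquad f_E(\sigma_k)\to f_E(\rho)+c.
\]
So $\hat R(\sigma_k)\to\hat R(\rho)-c$, which contradicts lower semicontinuity.
\end{proof}

\section{Characterization of purely infinite corona algebras}

The following statement contains \cite[Theorem 7.11]{KNZ}. We do not assume that $\TA$ is metrizable, and (vi) needs no additional hypothesis. Condition (v$'$) appears in \cite[Corollary 7.12]{KNZ} for separable stable algebras.

\begin{theorem}\label{T:main}
Suppose that the simple, $\sigma$-unital, non-unital C*-algebra $\A$ has nonempty tracial simplex, is projection-surjective and injective, and has strict comparison of positive elements by traces. The conditions below are equivalent.
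\begin{enumerate}
\item[(i)] The scale of $\A$ is quasicontinuous.
\item[(ii)] Strict comparison of positive elements by traces holds in $\Ma$.
\item[(iii)] $\Ma/\A$ is purely infinite.
\item[(iii$'$)] $\Ma/\Imin$ is purely infinite.
\item[(iv)] There are only finitely many ideals in $\Ma$.
\item[(v)] $\Imin=\Ifin$.
\item[(v$'$)] $\Imin=\Ib$.
\item[(vi)] There are only finitely many order ideals in $V(\Ma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) and (i) $\Rightarrow$ (iv). These are Corollaries \ref{C:strict} and \ref{C:ideals}. They use only strict comparison in $\A$.

(iv) $\Rightarrow$ (vi). This follows from Lemma \ref{L:order}.

(i) $\Rightarrow$ (v), (v$'$). Since $\frac12\hat e_1+\widehat{(1-\frac12e_1)}=\Sc$, there is a projection $P\notin\A$ with $\hat P=\frac12\hat e_1$. So $\Ib$ contains $\A$ properly. Together with Corollary \ref{C:ideals}, this gives $\Imin\subset\Ib\subset\Ifin\subset\Imin$.

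(ii) $\Rightarrow$ (iii). Choose a projection $P\notin\A$ with $\hat P=\Sc/2$. By $2$-projection-injectivity, $P\oplus P\sim1\oplus0$. A character $\chi$ of $\Ma$ would satisfy $2\chi(P)=1$, which is impossible. So $\Ma/\A$ has no characters. This is the only use of projection-injectivity.

Let $\pi:\Ma\to\Ma/\A$ be the quotient map, and let $X,Y\in\Ma_+$ be such that $\pi(X)$ is in the ideal generated by $\pi(Y)$. The element $X':=(1-e_2)X(1-e_2)$ belongs to $I(Y+h)$ and is orthogonal to $e_1$. Hence
\[
d_\tau(X')+d_\tau(e_1)\le\Sc(\tau)=d_\tau(h)\le d_\tau(Y+h)\qquad(\tau\in\TA).
\]
As $d_\tau(e_1)>0$, condition (ii) gives $X'\preceq Y+h$, and so $\pi(X)\preceq\pi(Y)$.

(iii) $\Rightarrow$ (iii$'$). Pure infiniteness passes to quotients.

Each of (iii$'$), (v), (v$'$), (vi) implies (i). Here only $1$-projection-surjectivity is needed. Assume that (i) fails and take the projections of Proposition \ref{P:projections}. Since $P_\emptyset\notin\A$, we have $\Imin\subset I(P_\emptyset)$. Therefore $P_\N\oplus P_\N\not\preceq P_\N\oplus0$ modulo $\Imin$, and (iii$'$) fails. Also $P_\N\in\Ib\subset\Ifin$ while $P_\N\notin\Imin$, so (v) and (v$'$) fail. Finally, let $E_1,E_2,\dots$ be disjoint infinite subsets of $\N$. The ideals $I(P_{E_i})$ are distinct, and hence so are the order ideals generated by the classes $[P_{E_i}]$. Thus (vi) fails.
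\end{proof}

\begin{remark}\label{R:credit}
The equivalences in Theorem \ref{T:main}, apart from the relaxed hypotheses, are due to Kaftal, Ng, and Zhang \cite{KNZ}. The same authors proved Corollaries \ref{C:strict} and \ref{C:ideals} in \cite{KNZComp, KNZ, KNZMin}, extending work of Lin \cite{LinAF}, R{\o}rdam \cite{Rordam}, and Kucerovsky and Perera \cite{KP}.

Several ingredients of our proof also have earlier sources. Assembling a multiplier from infinitely many subequivalences in $\A$ is a classical method; see \cite{LinCont, Rordam} and \cite[Proposition 4.4 and Lemma 5.1]{KNZComp}. The compression in Lemma \ref{L:room} is a weak form of the tri-diagonal and bi-diagonal decompositions of \cite{Elliott, Zhang, KNZComp}. The second paragraph of the proof of (ii) $\Rightarrow$ (iii) is the argument of \cite[Proposition 7.1]{KNZ}. Lower semicontinuity of a complement serves as an obstruction in \cite[Proposition 7.2 and Lemma 7.8]{KNZ}, in the tradition of \cite{Perera, KP}. Theorem \ref{T:Edwards} is used to prescribe values at extremal traces in \cite[Lemma 3.8]{KNZ}.

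What we add is the order of choices in Theorem \ref{T:comparison}, the single criterion of Lemma \ref{L:failure}, and the uniform construction of Propositions \ref{P:humps} and \ref{P:projections}.
\end{remark}

\end{document}
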